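# Colorful subhypergraphs in Kneser hypergraphs of every uniformity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Meunier proved that, for q prime, every proper coloring of the Kneser hypergraph KG^q(H) contains a balanced colorful complete q-partite subhypergraph with cd^q(H) vertices. He asked whether this holds for non-prime q. We prove it for every prime power q, also in the stronger forms involving the equitable colorability defect and the alternation number. For every integer q ≥ 2, we find such a subhypergraph with at least (2/3)·cd^q(H) vertices. The second result uses a cyclic group of very large prime order in place of a group of order q.

## 1. Introduction

Let H be a hypergraph on an n-element set V, with no empty edge, and let q ≥ 2. The vertices of KG^q(H) are the edges of H. Its edges are the sets of q pairwise disjoint edges of H. A coloring of KG^q(H) is *proper* if none of its edges is monochromatic. The number of colors is arbitrary.

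Given a proper coloring c, a *balanced colorful subhypergraph* consists of sets U_1, …, U_q ⊆ E(H) such that:

- members of different sets U_i are disjoint, so the U_i span a complete q-partite subhypergraph of KG^q(H);
- c is injective on each U_i;
- the sizes |U_i| differ by at most one.

Let **B(c)** be the largest possible value of Σ|U_i|. All smaller values also occur, since one can delete a vertex from a largest part.

A subset of V is *independent* if it contains no edge of H. The following three parameters are defined through the q-tuples A = (A_1, …, A_q) of pairwise disjoint, possibly empty, independent sets.

- The *colorability defect* is cd^q(H) = n − max Σ|A_i|.
- The *equitable colorability defect* ecd^q(H) is defined in the same way, with the sizes |A_i| required to differ by at most one.
- For a linear order π on V, read the elements of ⋃A_i in order and record the index of the set containing each. Let alt_π(A) be the number of maximal constant runs in this record. The *alternation number* is alt^q(H) = min_π max_A alt_π(A).

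Both ecd^q(H) and n − alt^q(H) are at least cd^q(H).

### Previous results

Simonyi and Tardos [ST] proved B(c) ≥ cd²(H) for q = 2. For **prime** q, Meunier [Me] proved B(c) ≥ cd^q(H), and more strongly B(c) ≥ n − alt^q(H), using the alternation number of [AH]. Abyazi Sani and Alishahi [AA] proved B(c) ≥ ecd^q(H), also for prime q. Alishahi [Al] extended Meunier's theorem to general uniform hypergraphs, again with a prime number of parts. Both [Me] and [Al] pose the non-prime case as an open question.

The reduction to primes used for the chromatic number [Kr, Zi] depends on the total number of colors and does not give a bound on B(c). Soberón [So] recently proved a Fan-type covering theorem for prime powers. Its conclusion is a Tverberg partition, whose parts need not have nearly equal sizes.

For composite q, one can apply the known theorems with a prime p > q and discard p − q parts. In general this gives nothing. For example, take the complete k-uniform hypergraph on q(k−1)+r vertices, with k > r. It has cd^q = r, while cd^p = ecd^p = n − alt^p = 0 for all p > q.

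To my knowledge, Meunier's bound was not known for any composite q. When q is not a prime power, I know of no earlier lower bound on B(c) that tends to infinity with cd^q(H).

### New results

**Theorem A.** *If q is a prime power, then every proper coloring c of KG^q(H) satisfies*
$$B(c)\ \ge\ \max\{\operatorname{ecd}^q(H),\ n-\operatorname{alt}^q(H)\}\ \ge\ \operatorname{cd}^q(H).$$

**Theorem B.** *For every integer q ≥ 2, every proper coloring c of KG^q(H) satisfies*
$$B(c)\ \ge\ \tfrac23\operatorname{cd}^q(H)\qquad\text{and}\qquad B(c)\ \ge\ \tfrac23\operatorname{ecd}^q(H)-q.$$

If the edges of H are the n singletons, then cd^q(H) = n and KG^q(H) has only n vertices. So Theorem A is sharp, and the first bound of Theorem B is optimal up to a factor of at most 3/2, uniformly in q. I do not determine whether 2/3 can be replaced by 1 when q is not a prime power.

Section 6 deduces lower bounds on the local chromatic number for every uniformity.

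For Theorem A, the obstacle is that a group of composite order does not act freely on the usual labels. Lemma 1 removes the freeness assumption for elementary abelian groups.

For Theorem B, we take a prime p much larger than n and q. We consider cyclic sequences of p subsets of V in which any q consecutive sets are pairwise disjoint. The main work is to build a highly acyclic complex of such sequences, all of nearly maximum total size (Proposition 6). We then let p tend to infinity.

**Conventions.** Homology has coefficients in a field. A complex is *d-acyclic* if its reduced homology vanishes in all degrees at most d. Thus (−1)-acyclic means nonempty, and the condition is vacuous for d ≤ −2. Topological statements about a poset refer to its order complex.

## 2. Two labeling lemmas

The first lemma is a version of Dold's theorem [Do] for actions that need not be free. The proof is the usual chain argument (compare [Zi]), applied to a shifted cyclic subgroup in the sense of Carlson [Ca].

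**Lemma 1.** *Let G = (Z/p)^s, with p prime and s ≥ 1. Let K be a finite simplicial G-complex that is (N−1)-acyclic over F_p, where N ≥ 0. Let Λ be a finite G-set with no point fixed by all of G. Suppose each vertex x of K has a level ρ(x) ∈ {1, …, M} and a label λ(x) ∈ Λ such that:*

1. *ρ is G-invariant and λ is G-equivariant;*
2. *adjacent vertices with the same level have the same label.*

*Then M ≥ N+1.*

*Proof.* Let F be the field with p^s elements, with basis θ_1, …, θ_s over F_p. Let g_1, …, g_s generate G, written multiplicatively, and put
$$u=\sum_i\theta_i(g_i-1)\in F[G].$$
Then u^p = 0.

We claim that F[G/L] is free over F[u]/(u^p) for every proper subgroup L of G.

If L has index p, then F[G/L] ≅ F[t]/(t^p), and g_i acts as (1+t)^{n_i}, where the n_i ∈ F_p are not all zero. Since Σθ_i n_i ≠ 0, the element u acts as t times a unit. This proves the claim in this case.

In general, choose L′ ⊇ L of index p. Since L′ is a p-group, F[L′/L] has a filtration with trivial one-dimensional quotients. Inducing to G gives a filtration of F[G/L] with quotients F[G/L′]. An extension of free modules is free, so the claim follows.

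The map x ↦ (λ(x), ρ(x)) is an equivariant simplicial map from K to the join Y = Λ^{*M}, which has dimension M−1. Orient the simplices of Y by increasing level. For i ≥ 0, the module C_i(Y;F) is then a permutation module with no fixed basis element. By the claim, it is free over F[u]/(u^p).

Put u_i = u for odd i and u_i = u^{p−1} for even i. On each of these chain groups,
$$\ker u_i=\operatorname{im}u_{i-1}.\tag{1}$$

Let z_0 be a vertex of K. Choose successively z_i ∈ C_i(K;F), for 1 ≤ i ≤ N, with ∂z_i = u_i z_{i−1}. This is possible because u_i z_{i−1} is a reduced cycle and K is (N−1)-acyclic over F. Let y_i be the image of z_i in C_i(Y;F).

Suppose M ≤ N. Then y_M is defined and is zero. Starting with w_{M+1} = w_M = 0, we construct chains w_i ∈ C_i(Y;F) such that
$$y_i=\partial w_{i+1}+u_iw_i\qquad(i=M,M-1,\dots,0).$$
If this equation holds for some i ≥ 1, taking boundaries gives u_i(y_{i−1} − ∂w_i) = 0. Then (1) supplies w_{i−1}.

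For i = 0, the left side has coefficient sum 1 and the right side has coefficient sum 0. This is a contradiction. ∎

Next we recall a count used by Alishahi [Al], which builds on Meunier's labeling. For a finite tuple D = (D_g)_{g∈I} of finite sets, let h = min_g |D_g| and put
$$\ell(D)=\sum_{g\in I}\min(|D_g|,\,h+1).$$
Let D^♭ be the tuple obtained by replacing every entry of size greater than h by a symbol ∗. At least one entry is not replaced, so D^♭ is a constant tuple only if D is.

**Lemma 2.** *If D_g ⊆ D′_g for all g and ℓ(D) = ℓ(D′), then D^♭ = (D′)^♭.*

*Proof.* Since |I|h ≤ ℓ(D) < |I|(h+1), the two tuples have the same minimum size h. They therefore have the same number of entries of size h. Every position of size h in D′ is also such a position in D, and carries the same set there. ∎

When I is a group acting on tuples by translation, ℓ is invariant and D ↦ D^♭ is equivariant. A tuple is fixed by the whole group exactly when it is constant.

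From now on, fix a proper coloring c of KG^q(H). For A ⊆ V, put
$$C(A)=\{c(e): e\in E(H),\ e\subseteq A\}.$$
We apply C to tuples entrywise. If A_1, …, A_q are pairwise disjoint, then the following hold.

- **(P1)** The sets C(A_1), …, C(A_q) have no common element.
- **(P2)** If integers 0 ≤ d_i ≤ |C(A_i)| differ by at most one, then Σd_i ≤ B(c).

Property (P1) holds because c is proper. For (P2), choose d_i edges of distinct colors inside each A_i.

## 3. Proof of Theorem A

We may assume n ≥ 1. Write q = p^s and let G = (Z/p)^s.

Consider the tuples A = (A_g)_{g∈G} of pairwise disjoint subsets of V, not all empty, ordered by entrywise inclusion. The order complex K of this poset is the barycentric subdivision of G^{*n}, so it is (n−2)-acyclic. Call A *edge-free* if every A_g is independent.

Let a be either n − ecd^q(H) or alt^q(H). We first assign levels in {1, …, a} and labels to the edge-free tuples.

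*Case a = n − ecd^q(H).* Put ρ(A) = ℓ(A) and λ(A) = A^♭. The number ℓ(A) is the total size of a family of subsets of the A_g whose sizes differ by at most one. Hence 1 ≤ ρ(A) ≤ a. The tuple A is not constant, so its label is not fixed by G. Lemma 2 gives condition 2 of Lemma 1 among edge-free tuples.

*Case a = alt^q(H).* Fix an order π attaining the minimum in the definition of alt^q(H). Put ρ(A) = alt_π(A). Let λ(A) ∈ G be the index of the set containing the first element of ⋃A_g. If A ≤ A′ have different labels, then the record of A′ has an additional initial run, so ρ(A′) > ρ(A). This gives condition 2 among edge-free tuples.

In both cases, if A is not edge-free, put
$$\rho(A)=a+\ell(C(A)),\qquad \lambda(A)=C(A)^\flat .$$
Some entry of C(A) is nonempty, so C(A) is not constant by (P1). Thus its label is not fixed by G. By (P2), the level lies between a+1 and a+B(c). Lemma 2 gives condition 2 among these tuples.

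All levels are invariant and all labels are equivariant. Lemma 1, with N = n−1, gives a + B(c) ≥ n. ∎

## 4. Separated subsets of a cycle

In this section p > q ≥ 2 are arbitrary integers, F is any field, and μ = ⌊p/q⌋.

A subset of Z/p is *separated* if any q cyclically consecutive positions contain at most one of its elements. For 1 ≤ m ≤ μ, let Γ_m be the simplicial complex of all sets contained in a separated set of size at least m.

The complex of all separated sets was studied by Adamaszek [Ad]. We need to control acyclicity while using only sets of nearly maximum size.

### 4.1 Links

The next lemma also follows from the sequential Cohen–Macaulayness of independence complexes of chordal graphs [FV]. We give a direct proof.

**Lemma 3.** *The link of a nonempty face σ of Γ_m is (m−|σ|−2)-acyclic.*

*Proof.* Call a set of integers *spread* if its elements differ pairwise by at least q. For a finite set U ⊂ Z that has a spread subset of size at least a, let L(U,a) be the complex generated by all such subsets.

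Rotate so that 0 ∈ σ. Let U consist of those x ∈ {1, …, p−1} \ σ for which σ ∪ {x} is separated. Then U ⊆ [q, p−q], and the link of σ is L(U, m−|σ|). So it suffices to prove that L(U,a) is always (a−2)-acyclic.

This is clear for a ≤ 1, and we use induction on a. Let a ≥ 2, let x = min U, and let J be the set of vertices of L(U,a) in the open interval (x, x+q).

The faces avoiding J form a cone with apex x. Indeed, in a spread subset of U we may replace the element lying in [x, x+q) by x, or add x if there is no such element.

Every other face contains exactly one v ∈ J. The link of v is L(U ∩ [v+q, ∞), a−1), which is (a−3)-acyclic by induction. Collapsing the cone shows that L(U,a) is homotopy equivalent to the wedge of the suspensions of these links. It is therefore (a−2)-acyclic. ∎

### 4.2 Acyclicity of Γ_m

**Lemma 4.** *The complex Γ_m is min{2(μ−m)−1, m−4}-acyclic.*

*Proof.* We compare Γ_m with a complex of words. Write [x] ∈ {0, …, q−1} for the residue of an integer x modulo q.

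Consider the nonempty words w = (w_1, …, w_k) over {0, …, q−1}. Give such a word degree k−1, and let its boundary be the alternating sum of its one-letter deletions (zero if k = 1). Let W be the quotient of this chain complex by the subcomplex spanned by the words with two equal adjacent letters.

Thus W has a basis of *reduced* words, those with no equal adjacent letters. Prepending the letter 0 is a contracting homotopy of the augmented complex. So W has the homology of a point.

Define the *steps* and the *weight* of a word by
$$a_i=[w_{i+1}-w_i]\ \ (i<k),\qquad a_k=[w_1+p-w_k],\qquad e(w)=\sum_{i=1}^k a_i .$$
Then e(w) ≡ p (mod q). Deleting a letter replaces two cyclically adjacent steps a, a′ by [a+a′], so it does not increase the weight.

Put E = p − qm, and note that E ≥ q(μ−m). Let W′ ⊆ W be the subcomplex spanned by the reduced words of weight at most E.

**Step 1: W′ is (2(μ−m)−1)-acyclic.**

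Filter W/W′ by weight, and consider the quotient of a fixed weight e. Here e ≡ p (mod q) and e ≥ E+q.

In a reduced word, the steps a_1, …, a_{k−1} are positive. So deleting the first or the last letter either lowers the weight or strictly increases the final step. The other deletions leave the final step unchanged. We may therefore filter further by the value t ∈ {0, …, q−1} of the final step.

Each resulting quotient is a direct sum, indexed by the first letter, of copies of the following complex. Its basis in degree d consists of the sequences
$$(a_1,\dots,a_d)\in\{1,\dots,q-1\}^d\quad\text{with}\quad \sum a_i=e-t.$$
Its differential is the alternating sum of the operations that add two adjacent entries. A term is zero if the new entry is at least q.

This is the part of internal degree e−t of the normalized bar complex of the graded algebra R = F[y]/(y^q). Its homology in degree d is therefore Tor_d^R(F,F)_{e−t}. The minimal resolution
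$$\cdots\longrightarrow R\xrightarrow{\ y\ }R\xrightarrow{\ y^{q-1}\ }R\xrightarrow{\ y\ }R\longrightarrow F$$
shows that Tor_d^R(F,F) lies in internal degree qd/2 for even d, and in internal degree q(d−1)/2+1 ≤ qd/2 for odd d.

Since e − t > E ≥ q(μ−m), the homology vanishes for d ≤ 2(μ−m). Hence H_d(W/W′) = 0 in this range. Step 1 follows from the long exact sequence.

**Step 2: a chain map from Γ_m to W′.**

Write a nonempty separated set as σ = {x_1 < … < x_j} ⊆ {0, …, p−1}. Its cyclic gaps are γ_i = x_{i+1} − x_i for i < j, and γ_j = x_1 + p − x_j.

The largest size of a separated set containing σ is Σ⌊γ_i/q⌋. The word ([x_1], …, [x_j]) has weight
$$\sum_i[\gamma_i]=p-q\sum_i\lfloor\gamma_i/q\rfloor .$$
So σ ∈ Γ_m if and only if this word has weight at most E. Sending σ to this word defines a chain map φ: C_*(Γ_m) → W′ that preserves the augmentation.

Split σ into its maximal *runs* R_1, …, R_k of successive elements with the same residue. The residues of the runs form a reduced word of the same weight, which we call the *type* of σ.

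Filter C_*(Γ_m) by the number of runs, and filter W′ by word length. The map φ respects these filtrations. Its associated graded map is a direct sum of maps
$$\varphi_w:D_w\longrightarrow F\cdot w,$$
one for each reduced word w of weight at most E. Here D_w has as basis all separated sets of type w. Its differential deletes only elements from runs of size at least two.

Let w have length k. Let Q_w be the cell complex whose cells are the products of simplices Δ(R_1) × … × Δ(R_k), one for each separated set of type w. Up to signs of basis elements, D_w is the cellular chain complex of Q_w, shifted up by k−1.

**Step 3: if e(w) ≤ E and k ≤ m−2, then Q_w has the homology of a point.**

For finite sets Z_1, …, Z_k ⊂ Z, let Q(Z_1, …, Z_k) be the complex of products Δ(R_1) × … × Δ(R_k) such that
$$\varnothing\ne R_i\subseteq Z_i,\qquad \max R_i+q\le\min R_{i+1}\quad(i<k).$$
This complex is contractible whenever it is nonempty. To see this, put z = min Z_1. The comparisons
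$$(R_1,R_2,\dots)\ \le\ (R_1\cup\{z\},R_2,\dots)\ \ge\ (\{z\},R_2,\dots)$$
give a deformation of its face poset onto a copy of the face poset of Q(Z_2 ∩ [z+q, ∞), Z_3, …, Z_k), or onto a point if k = 1. Now use induction on k.

Take Z_i = {x ∈ {0, …, p−1} : [x] = w_i} and Q = Q(Z_1, …, Z_k). Then Q_w is the subcomplex of Q defined by the extra condition
$$\max R_k+q\le \min R_1+p.\tag{2}$$
Put α = min Z_1 and ω = max Z_k. Condition (2) can fail only if α ∈ R_1 and ω ∈ R_k.

Let Q^α, Q^ω and Q^{αω} be the complexes obtained by removing, respectively, α from Z_1, ω from Z_k, or both. Then either Q_w = Q, or Q_w = Q^α ∪ Q^ω. Moreover Q^α ∩ Q^ω = Q^{αω}. By the previous paragraph and Mayer–Vietoris, it suffices to show that Q^{αω} is nonempty.

Set x_1 = w_1 + q and x_{i+1} = x_i + q + a_i for i < k. Then [x_i] = w_i and x_1 ≠ α. Also
$$x_k\le (q-1)+qk+E=p-1-q(m-k-1)\le p-1-q,$$
so x_k < ω. Thus ({x_1}, …, {x_k}) is a vertex of Q^{αω}, which proves Step 3.

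**Step 4: conclusion.**

If k ≤ m−2, Step 3 shows that the homology of D_w is one-dimensional and lies in its lowest degree k−1. The map φ_w is onto in that degree. Hence it is an isomorphism on homology.

If k ≥ m−1, the mapping cone of φ_w lies in degrees at least m−2.

So the mapping cone of φ has no homology in degrees at most m−3. It follows that φ is an isomorphism on homology in degrees at most m−4. Together with Step 1, this proves the lemma. ∎

### 4.3 A filtration by large sets

Let 𝒮 be the poset of all separated subsets of Z/p, including the empty set. It has a minimum element, so it is contractible.

**Lemma 5.** *There are rotation-invariant subposets T_0 ⊆ T_1 ⊆ … of 𝒮, equal to 𝒮 from some index on, such that T_i is (i−1)-acyclic and*
$$|\sigma|\ \ge\ \frac pq-\frac{3i}{2}-4\qquad\text{for all }\sigma\in T_i .$$

*Proof.* Put m_i = μ − ⌈i/2⌉ and define
$$T_i=\begin{cases}\{\sigma\in\Gamma_{m_i}:|\sigma|\ge m_i-i\}&\text{if }m_i-i\ge3,\\ \mathcal S&\text{otherwise.}\end{cases}$$
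These posets are invariant, nested, and eventually equal to 𝒮. In both cases every member has size at least m_i − i − 2, which is at least p/q − 3i/2 − 4.

It remains to prove acyclicity when m_i − i ≥ 3. By Lemma 4, the poset of nonempty faces of Γ_{m_i} is then (i−1)-acyclic. Delete its members of size less than m_i − i one at a time, in order of increasing size.

When σ is deleted, its link in the current order complex is the barycentric subdivision of its link in Γ_{m_i}. Since m_i − |σ| − 2 ≥ i−1, this link is (i−1)-acyclic by Lemma 3. By Mayer–Vietoris, deleting a vertex with an (i−1)-acyclic link from an (i−1)-acyclic complex leaves an (i−1)-acyclic complex. The poset that remains at the end is T_i. ∎

## 5. Proof of Theorem B

**Proposition 6.** *Let p > q ≥ 2, n ≥ 1 and N ≥ 0. The order complex of 𝒮^n has a subcomplex X_N that is invariant under simultaneous rotation and is (N−1)-acyclic over every field. Each vertex (S_1, …, S_n) of X_N satisfies*
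$$\sum_{v=1}^n|S_v|\ \ge\ \frac{np}{q}-\frac{3N}{2}-4n.\tag{3}$$

*Proof.* Let X_N be the union of the order complexes of T_{i_1} × … × T_{i_n} over all i_1 + … + i_n ≤ N. Invariance and (3) follow from Lemma 5.

The standard homeomorphism |𝒮^n| ≅ |𝒮|^n identifies X_N with the union of the corresponding products |T_{i_1}| × … × |T_{i_n}|. Use the product cell structure, and put T_{−1} = X_{−1} = ∅. Then
$$C_*(X_j,X_{j-1})=\bigoplus_{i_1+\dots+i_n=j}\ \bigotimes_{v=1}^n C_*(T_{i_v},T_{i_v-1}).$$
By Lemma 5, H_d(T_i, T_{i−1}) = 0 for d < i. The Künneth formula gives H_d(X_j, X_{j−1}) = 0 for d < j.

For large j we have X_j = |𝒮|^n. Hence H_d(|𝒮|^n, X_N) = 0 for d ≤ N. Since |𝒮|^n is contractible, X_N is (N−1)-acyclic. ∎

*Proof of Theorem B.* Identify V with {1, …, n}. Let r be either cd^q(H) or ecd^q(H). We may assume r ≥ 1.

Let p > q be a large prime. Let N be the largest integer with 3N/2 + 4n < rp/q. For large p we have N ≥ 0, and maximality gives
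$$N+1\ \ge\ \frac{2rp}{3q}-\frac{8n}{3}.\tag{4}$$

To a vertex (S_1, …, S_n) of X_N associate the tuple A = (A_g)_{g∈Z/p} given by
$$A_g=\{v\in V: g\in S_v\}.$$
This assignment is equivariant, and adjacent vertices give tuples that are comparable under entrywise inclusion.

A *window* is a set of q cyclically consecutive positions. There are p windows, and each position lies in q of them. Since each S_v is separated, the sets A_g in any window are pairwise disjoint. By (3) and the choice of N,
$$\sum_g|A_g|>\frac{p(n-r)}{q}.\tag{5}$$

We first consider the vertices for which some A_g contains an edge of H. For these, the tuple C(A) has a nonempty entry. It is not constant, by (P1) applied to any window.

Put h = min_g |C(A_g)| and d_g = min(|C(A_g)|, h+1). By (P2), the sum of the d_g over any window is at most B(c). Summing over all windows gives
$$1\le \ell(C(A))\le \frac{p\,B(c)}{q}.\tag{6}$$

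*The case r = cd^q(H).* By (5) and averaging, the sets in some window have total size greater than n − r. By the definition of the defect, one of them contains an edge. Hence C(A) is nonconstant and (6) holds at every vertex of X_N.

Put ρ = ℓ(C(A)) and λ = C(A)^♭. By Lemma 2, these satisfy the hypotheses of Lemma 1 for G = Z/p. With (4) we obtain
$$\frac{p\,B(c)}q\ \ge\ N+1\ \ge\ \frac{2rp}{3q}-\frac{8n}3 .$$
Thus B(c) ≥ 2r/3 − 8nq/(3p). Letting p tend to infinity through the primes gives B(c) ≥ 2r/3.

*The case r = ecd^q(H).* Now there may be vertices for which all A_g are independent. For such a vertex put
$$J(A)=\{g:|A_g|>h_0\},\qquad h_0=\lfloor (n-r)/q\rfloor .$$
By (5), J(A) is nonempty. Also J(A) ≠ Z/p. Otherwise a window would supply q disjoint independent sets of size h_0+1 each. Their total size would exceed n − r, contrary to the definition of ecd^q(H).

Give these vertices the level |J(A)| ∈ {1, …, p−1} and the label J(A), which is not fixed by Z/p. For adjacent vertices of this kind the sets J(A) are nested, so equal levels force equal labels. Give every other vertex the level p − 1 + ℓ(C(A)) and the label C(A)^♭.

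Lemma 1 and (6) give p − 1 + pB(c)/q ≥ N+1. Using (4) and letting p tend to infinity, we obtain B(c) ≥ 2r/3 − q. ∎

## 6. The local chromatic number

For a set X of vertices of a uniform hypergraph, let 𝒩[X] consist of X and all vertices v such that e \ X = {v} for some edge e. Meunier [Me] defines
$$\chi_\ell=\min_c\ \max_{e,\ v\in e}\ |c(\mathcal N[e\setminus\{v\}])|,$$
where c ranges over the proper colorings. The following extends his lower bound beyond prime uniformity.

**Corollary 7.** *If q is a prime power, put b = max{ecd^q(H), n − alt^q(H)}. For any other q ≥ 2, put b = ⌈(2/3)·cd^q(H)⌉. If b ≥ q, then*
$$\chi_\ell(\mathrm{KG}^q(H))\ \ge\ \min\left(\Big\lceil \frac bq\Big\rceil+1,\ \Big\lceil\frac b{q-1}\Big\rceil\right).$$

*Proof.* We follow Meunier's deduction. Given a proper coloring c, Theorem A or Theorem B provides a balanced colorful subhypergraph with exactly b vertices. All its parts are nonempty. Let U_1 be a part of size ⌈b/q⌉.

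Each color occurs on at most q−1 vertices of the subhypergraph, so at least ⌈b/(q−1)⌉ colors occur on it. For any of its edges e, the set 𝒩[e \ U_1] contains U_1 ∪ e.

If some vertex of the subhypergraph has a color outside c(U_1), choose e through that vertex. Then 𝒩[e \ U_1] has at least ⌈b/q⌉+1 colors. Otherwise U_1 alone carries at least ⌈b/(q−1)⌉ colors. ∎

## References

[AA] R. Abyazi Sani and M. Alishahi, *A new lower bound for the chromatic number of general Kneser hypergraphs*, arXiv:1704.07052.

[Ad] M. Adamaszek, *Splittings of independence complexes and the powers of cycles*, arXiv:1106.6250.

[Al] M. Alishahi, *Colorful subhypergraphs in uniform hypergraphs*, Electron. J. Combin. 24(1) (2017), P1.23.

[AH] M. Alishahi and H. Hajiabolhassan, *On the chromatic number of general Kneser hypergraphs*, J. Combin. Theory Ser. B 115 (2015), 186–209.

[Ca] J. F. Carlson, *The varieties and the cohomology ring of a module*, J. Algebra 85 (1983), 104–143.

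[Do] A. Dold, *Simple proofs of some Borsuk–Ulam results*, Contemp. Math. 19 (1983), 65–69.

[FV] C. A. Francisco and A. Van Tuyl, *Sequentially Cohen–Macaulay edge ideals*, Proc. Amer. Math. Soc. 135 (2007), 2327–2337.

[Kr] I. Kříž, *Equivariant cohomology and lower bounds for chromatic numbers*, Trans. Amer. Math. Soc. 333 (1992), 567–577; correction, 352 (2000), 1951–1952.

[Me] F. Meunier, *Colorful subhypergraphs in Kneser hypergraphs*, Electron. J. Combin. 21(1) (2014), P1.8; arXiv:1306.1112.

[ST] G. Simonyi and G. Tardos, *Colorful subgraphs in Kneser-like graphs*, European J. Combin. 28 (2007), 2188–2200.

[So] P. Soberón, *Selection-structure generalizations of the Borsuk–Ulam theorem*, arXiv:2607.21410.

[Zi] G. M. Ziegler, *Generalized Kneser coloring theorems with combinatorial proofs*, Invent. Math. 147 (2002), 671–691; erratum, 163 (2006), 227–228.
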